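\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathrm P}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\noindent}
\newcommand{\limd}{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\limp}{\stackrel{p}{\longrightarrow}}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\limJ}{\stackrel{J_1}{\longrightarrow}}
\newcommand{\limM}{\stackrel{M_1}{\longrightarrow}}

\begin{document}

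\title{Necessary and Sufficient Conditions in Invariance Principles\\
for Tempered Fractionally Integrated Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the partial sums limits of tempered fractionally integrated processes for all
memory parameters $d\ne-1,-2,\dots$ and all rates of the tempering parameter
$\lambda_N\to0$, with i.i.d.\ innovations in the domain of normal attraction of an
$\alpha$-stable law, $1<\alpha\le2$. In every case we decide whether the convergence holds in
the Skorohod topologies $J_1$ and $M_1$. For $\alpha<2$ and strong tempering this answers a
question of Sabzikar and Surgailis: the convergence holds in $M_1$ but not in $J_1$ if $d>0$,
and in neither if $d<0$, where we give an exact criterion for convergence in $L^p$ instead.
For $\alpha=2$, finite variance suffices if $d\ge0$, and we give necessary and sufficient
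conditions on the innovations if $d<0$. In particular, the classical invariance principle for
fractional Brownian motion with $H<1/2$ holds if and only if
$x^{1/H}\Pp(|\zeta|>x)\to0$. Unit root distributions are derived for all $d$ under finite
variance alone.
\end{abstract}

{\small\noi{\it Keywords:} invariance principle; tempered linear process; negative memory;
$M_1$-topology; necessary and sufficient conditions; unit root distribution.}

\section{Introduction}\label{sec1}

This paper is concerned with the exact range of validity of invariance principles for the
moving averages
\begin{equation}\label{TL}
X_{d,\lambda}(t)=\sum_{k=0}^\infty \e^{-\lambda k}b(k)\zeta(t-k),\qquad t\in\Z .
\end{equation}
The $\zeta(t)$ are i.i.d.\ copies of a centered r.v.\ $\zeta$ in the domain of normal
attraction of an $\alpha$-stable law, $1<\alpha\le2$. The memory parameter is
$d\in\R\setminus\{-1,-2,\dots\}$, and the coefficients satisfy
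\begin{align}
&b(k)\sim k^{d-1}/\Gamma(d),\quad k\to\infty, &&\text{if } d\ne0,\label{b1}\\
&\textstyle\sum_{k\ge0}k^jb(k)=0,\quad 0\le j\le[-d], &&\text{if } d<0,\label{b2}\\
&\textstyle\sum_{k\ge0}|b(k)|<\infty,\quad \sum_{k\ge0}b(k)=1, &&\text{if } d=0.\label{b3}
\end{align}
The leading example is the ARTFIMA$(0,d,\lambda,0)$ process, for which
$\sum b(k)z^k=(1-z)^{-d}$; it goes back to Giraitis et al.~\cite{GKL}. We put
$H:=d+1/\alpha$ and let the tempering parameter depend on the sample size:
\begin{equation}\label{lam}
\lambda=\lambda_N\to0,\qquad N\lambda_N\to\lambda_*\in[0,\infty].
\end{equation}
We require $\lambda_N>0$ if $H\ge1$. If $H<1$ we only require $\lambda_N\ge0$, so that
untempered processes are included. The object of study is
\begin{equation}\label{ZN}
Z_N(t):=\nu_N^{-1}S([Nt]),\quad t\in[0,1],\qquad S(n):=\sum_{i=1}^nX_{d,\lambda_N}(i),
\end{equation}
with a suitable normalization $\nu_N$.

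Sabzikar and Surgailis~\cite{SS} introduced this setting and called the tempering weak,
moderate or strong according as $\lambda_*=0$, $0<\lambda_*<\infty$ or $\lambda_*=\infty$.
Their main result (\cite{SS}, Theorem~4.3; we refer to the arXiv version throughout) gives
three finite-dimensional limits of $Z_N$: a fractional stable motion for $\lambda_*=0$,
$0<H<1$, a tempered fractional stable motion for $0<\lambda_*<\infty$, $H>0$, and a L\'evy
process for $\lambda_*=\infty$. It also gives sufficient conditions for functional
convergence to continuous limits. Functional convergence for $\lambda_*=\infty$, $\alpha<2$
is posed as an open problem in (\cite{SS}, Remark~4.5).

Two later papers are close to ours. Paulauskas~\cite{Pau} replaced exponential tempering by
truncation, for $0<H<1$, and left functional convergence in the stable case aside.
Yu~\cite{Yu} treated positive boundary filters $b(k)=L(k)/k$ with $L$ slowly varying and
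$\sum b(k)=\infty$, which lie outside \eqref{b1}--\eqref{b3}. For these filters \cite{Yu}
proves $M_1$-convergence when $\alpha<2$, in the full domain of attraction, and
$J_1$-convergence under $2+\delta$ moments when $\alpha=2$. The role of the $M_1$-topology for
fixed summable filters was discovered by Avram and Taqqu~\cite{AT}; see also Louhichi and
Rio~\cite{LR} and Balan et al.~\cite{BJL}.

For $\lambda=0$ and $\alpha=2$ the invariance principle originates in Davydov~\cite{Dav}.
Finite variance suffices when $H\ge1/2$, see Hannan~\cite{Han} and Konstantopoulos and
Sakhanenko~\cite{KS}. When $H<1/2$ the usual assumption is $\E|\zeta|^p<\infty$ for some
$p>1/H$, see \cite{WS,GKS,SS}, and Johansen and Nielsen~\cite{JN} showed that the order
$p$ cannot be taken below $1/H$.

We give a complete description of the convergence of $Z_N$ under \eqref{b1}--\eqref{lam}.
Theorem~\ref{T1} finds the finite-dimensional limits for all parameters. Besides those of
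\cite{SS}, there is a straight line with random slope ($H\ge1$, $\lambda_*=0$) and a L\'evy
process perturbed by independent noise ($H\le0$). For $H\le0$ the transition to the L\'evy
limit does not occur at $\lambda_N\asymp1/N$. It occurs at $\lambda_N\asymp N^{-1}\log N$ if
$H=0$, and at $\lambda_N\asymp N^{1/(\alpha d)}$ if $H<0$.

Theorem~\ref{T2} treats functional convergence for $\alpha=2$. No further assumption is
needed for $d\ge0$. For $d<0$ and a continuous limit, the criterion is
$N\Pp(|\zeta|>\eps\nu_N)\to0$ for all $\eps>0$, together with a second condition which matters
only if $-1<d\le-1/2$ and $\nu_N$ does not grow like a power of $N$. To our knowledge the
sufficiency is new even for $\lambda=0$. Theorem~\ref{T3} treats $\alpha<2$ and solves the open
problem of \cite{SS}. These results also show that part~(i) of (\cite{SS}, Theorem~4.3) needs
correction for $d<0$, see Remark~\ref{remcorr}. As an application, we extend the unit root
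limit theorems of Sowell~\cite{Sow} and \cite{SS} to all parameter values, assuming only
finite variance.

Section~\ref{sec2} collects estimates of the tempered filter. Section~\ref{sec3} describes
the limit processes and the tools for weak convergence. The main theorems are stated in
Section~\ref{sec4}, applied in Section~\ref{sec5} and proved in Section~\ref{sec6}.

Below, $C$ and $c$ are positive constants independent of $N$, and estimates are meant for
large $N$. We use $\|\cdot\|_p$ for the norm of $\ell^p(\Z)$, $\|\cdot\|_\infty$ for any
supremum norm, and $x_\pm:=\max(\pm x,0)$. The arrows $\limfdd$, $\limJ$, $\limM$ stand for
convergence of finite-dimensional distributions and weak convergence in $D[0,1]$ with the
indicated topology.

\section{Tempered fractionally integrated filters}\label{sec2}

Let $a(k):=\e^{-\lambda k}b(k)$ for $k\ge0$ and $a(k):=0$ for $k<0$. Put
\[
A(n):=\sum_{k\le n}a(k),\qquad g_n(j):=\sum_{i=1}^na(i-j)=A(n-j)-A(-j),
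\]
so that $S(n)=\sum_jg_n(j)\zeta(j)$. If $\lambda>0$ or $d\le0$, put $G:=\sum_ka(k)$, and let
$r(n):=A(n)-G=-\sum_{k>n}a(k)$ for $n\ge0$ and $r(n):=0$ for $n<0$. Then
\begin{equation}\label{gdec}
g_n(j)=G\1_{[1,n]}(j)+r(n-j)-r(-j).
\end{equation}
Define $W(n)$, $n\in\Z$, by $W(0)=0$ and $W(n)-W(n-1)=\zeta(n)$. Relation \eqref{gdec} gives a
version of the Beveridge--Nelson decomposition (see Phillips and Solo~\cite{PS}): for
$0\le n\le N$,
\begin{equation}\label{dec}
S(n)=GW(n)+U(n)-U(0)+R(n),
\end{equation}
where
\[
U(n):=\sum_{-N<j\le n}r(n-j)\zeta(j),\qquad R(n):=\sum_{j\le-N}g_n(j)\zeta(j).
\]

\begin{prop}\label{Pfil}
(i) $G=(1+o(1))\lambda^{-d}$ as $\lambda\to0$, with $0^0:=1$. If $d>0$ and $\lambda>0$, then also
\[
\|a\|_1\sim\lambda^{-d},\qquad \|a\|_\infty=o(\lambda^{-d}),\qquad
\sum_{k>n}|a(k)|\le C\lambda^{-d}\e^{-\lambda n/2}.
\]
(ii) Let $d<0$. Then $|r(n)|\le C(n+1)^d\e^{-\lambda n}$ for $n\ge0$, and
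\begin{gather}
r(n)\sim n^d/\Gamma(d+1)\qquad\text{as } n\to\infty,\ \lambda n\to0,\label{rasy}\\
\|(g_n-g_m)\1_{(-\infty,-N]}\|_\alpha\le C|n-m|N^{H-1},\qquad 0\le m,n\le N.\label{past}
\end{gather}
(iii) If $-1/\alpha<d<0$, then $\|r(n+\cdot)-r\|_\alpha\le Cn^H$ for $n\ge1$.
\end{prop}

\noi{\it Proof.} (i) The first claim follows from \eqref{b3} if $d=0$, and from \eqref{b2} if
$d<0=\lambda$. Otherwise let $\phi(x):=\e^{-x}$ if $d>0$, and
$\phi(x):=\e^{-x}-\sum_{j=0}^m(-x)^j/j!$ with $m:=[-d]$ if $d<0$. By \eqref{b2},
$G=\sum_kb(k)\phi(\lambda k)$. Hence
\[
\lambda^dG=o(1)+\int_0^\infty\lambda^{d-1}b(\lceil x/\lambda\rceil)\,
\phi(\lambda\lceil x/\lambda\rceil)\dd x .
\]
The integrand tends to $x^{d-1}\phi(x)/\Gamma(d)$. It has the integrable majorant
$C(1+x^{d-1})\e^{-x}$ if $d>0$, and $C\min(x^{d+m},x^{d+m-1})$ if $d<0$. Since
$\int_0^\infty x^{d-1}\phi(x)\dd x=\Gamma(d)$ (integrate by parts $m+1$ times if $d<0$), we
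get $\lambda^dG\to1$.

For $d>0$ only finitely many $b(k)$ are negative, so $\|a\|_1\sim G$. Moreover,
$\|a\|_\infty\le C(1+\lambda^{1-d})$ and
$\sum_{k>n}|a(k)|\le\e^{-\lambda n/2}\sum_k|b(k)|\e^{-\lambda k/2}$.

(ii) The bound on $r$ is immediate from \eqref{b1}. By dominated convergence, in the limit of
\eqref{rasy} we have $n^{-d}r(n)\to-\Gamma(d)^{-1}\int_1^\infty s^{d-1}\dd s=1/\Gamma(d+1)$.
By Minkowski's inequality, the left side of \eqref{past} is at most
$|n-m|(\sum_{k>N}|a(k)|^\alpha)^{1/\alpha}\le C|n-m|N^{H-1}$.

(iii) We have $\|r(n+\cdot)-r\|_\alpha^\alpha\le
C\sum_{k=0}^{2n}(k+1)^{\alpha d}+C\sum_{k>n}(nk^{d-1})^\alpha\le Cn^{\alpha H}$. \hfill$\Box$

\section{Limit processes and weighted sums}\label{sec3}

\begin{defn}{\rm
We write $\zeta\in D(\alpha)$ if $\E\zeta=0$ and either $\alpha=2$ and $0<\E\zeta^2<\infty$,
or $1<\alpha<2$ and $x^\alpha\Pp(\zeta>x)\to c_1$, $x^\alpha\Pp(\zeta<-x)\to c_2$ as
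$x\to\infty$, where $0<c_1+c_2<\infty$.}
\end{defn}

We always assume $\zeta\in D(\alpha)$. It is classical (\cite{IL}, Ch.~2) that then
\begin{equation}\label{cf}
\E\e^{\ii u\zeta}=1-\psi(u)+o(|u|^\alpha)\quad(u\to0),\qquad
\psi(u)=\chi u_+^\alpha+\bar\chi u_-^\alpha,
\end{equation}
for a complex constant $\chi$ with positive real part. Let $M_\alpha(t)$, $t\in\R$, be the
L\'evy process with $M_\alpha(0)=0$ and $\E\e^{\ii uM_\alpha(1)}=\e^{-\psi(u)}$. For
$f\in L^\alpha(\R)$, the integral $\int f\dd M_\alpha$ has characteristic function
$\exp\{-\int\psi(uf(y))\dd y\}$. By the theorems of Donsker and Skorohod
(\cite{Whitt}, Ch.~4),
\begin{equation}\label{don}
w_N:=N^{-1/\alpha}W([N\,\cdot\,])\ \text{ converges weakly to $M_\alpha$ in } (D[-1,1],J_1).
\end{equation}

For $d\ne0$, $H>0$ and $\mu\ge0$, let $F_\mu(x):=0$ for $x\le0$ and
\begin{equation}\label{Fdef}
F_\mu(x):=x^d\e^{-\mu x}+\mu\int_0^xs^d\e^{-\mu s}\dd s,\qquad x>0.
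\end{equation}
The tempered fractional stable motion of second kind, introduced in \cite{SS2}, is
\[
Z^{I\!I}_{H,\alpha,\mu}(t):=\int_\R\big(F_\mu(t-y)-F_\mu(-y)\big)M_\alpha(\mathrm dy).
\]
It exists if $\mu>0$ or $H<1$, and has a continuous version if $\alpha=2$ or $d>0$. For
$\mu=0$, $\alpha=2$ it is a multiple of fractional Brownian motion.

For $H\le0$, let $\xi_t$, $t\in[0,1]$, be i.i.d.\ r.v.s, independent of $M_\alpha$, with the
nondegenerate law of
\begin{equation}\label{xi}
\frac{M_\alpha(1)}{\Gamma(d+1)}\quad\text{if } H=0,\qquad\qquad
\sum_{k\ge0}\big(b(0)+\dots+b(k)\big)\zeta(k)\quad\text{if } H<0.
\end{equation}

The next proposition is standard, cf.\ \cite{KM}. We prove it because the variant in
(\cite{SS}, Proposition~4.2) is incorrect for $\alpha<2$, as reported in \cite{Pau}.

\begin{prop}\label{PQ}
For $f\in\ell^\alpha(\Z)$ the series $Q(f):=\sum_jf(j)\zeta(j)$ converges in probability.
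Moreover:

\noi(i) $\Pp(|Q(f)|\ge x)\le Cx^{-\alpha}\|f\|_\alpha^\alpha$, and hence
$\E|Q(f)|^p\le C\|f\|_\alpha^p$ for each $0<p<\alpha$.

\noi(ii) If $f_N\ge0$, $\|f_N\|_\alpha\to1$ and $\|f_N\|_\infty\to0$, then
$Q(f_N)\limd M_\alpha(1)$.

\noi(iii) If $N^{1/\alpha}f_N([N\,\cdot\,])\to f$ in $L^\alpha(\R)$, then
$Q(f_N)\limd\int f\dd M_\alpha$.
\end{prop}

\noi{\it Proof.} By \eqref{cf}, $|1-\E\e^{\ii u\zeta}|\le C|u|^\alpha$ for all $u$. So
$|1-\E\e^{\ii uQ(f)}|\le C|u|^\alpha\|f\|_\alpha^\alpha$ for finitely supported $f$. The
inequality $\Pp(|Y|\ge x)\le\frac x2\int_{-2/x}^{2/x}|1-\E\e^{\ii uY}|\dd u$ now gives (i) and
the convergence of the series.

If $\|f_N\|_\alpha=O(1)$ and $\|f_N\|_\infty\to0$, then \eqref{cf} yields
$\E\e^{\ii uQ(f_N)}=\exp\{-\sum_j\psi(uf_N(j))\}+o(1)$. This proves (ii). In (iii),
$\|f_N\|_\infty\to0$ by uniform integrability, and
$\sum_j\psi(uf_N(j))=\int\psi(uN^{1/\alpha}f_N([Ny]))\dd y\to\int\psi(uf(y))\dd y$.
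\hfill$\Box$

\medskip
We call a sequence of processes $Y_N\in D[0,1]$ with $Y_N(0)=0$ {\it $C$-tight} if
$\sup_{|t-s|\le\delta_N}|Y_N(t)-Y_N(s)|\limp0$ whenever $\delta_N\to0$. This property is
preserved under addition. We use the following known facts, see \cite{Bill} and
(\cite{Whitt}, Ch.~11--13).

\begin{itemize}
\item[(F1)] The $M_1$-topology is weaker than $J_1$ and has a metric
$d_{M_1}(x,y)\le\|x-y\|_\infty$. If $Y_N\limM Y$, then $\|Y_N\|_\infty=O_p(1)$, and the
finite-dimensional distributions converge outside a countable subset of $(0,1)$. If $Y$ is
continuous, each of $Y_N\limJ Y$ and $Y_N\limM Y$ is equivalent to $Y_N\limfdd Y$ together
with $C$-tightness. The size of the largest jump is a $J_1$-continuous functional.

\item[(F2)] If $Y_N$ converges weakly in $J_1$ and $\delta_N\to0$, then the supremum of
\[
\min\big(|Y_N(t_2)-Y_N(t_1)|,\,|Y_N(t_3)-Y_N(t_2)|\big)
\]
over $t_1<t_2<t_3\le t_1+\delta_N$ tends to $0$ in probability. For $M_1$ the same holds with
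the supremum restricted to triples whose two increments have opposite signs.

\item[(F3)] (A consequence of \cite{Bill}, Theorem~12.2.) Let $K=o(N)$ be positive integers
and $p>0$, $q>1$. Suppose that $y_N(0)=0$ and
$\Pp(|y_N(n)-y_N(m)|\ge x)\le Cx^{-p}(|n-m|/N)^q$ for all $x>0$ and all multiples
$m,n\in[0,N]$ of $K$. Then $y_N(K[N\,\cdot\,/K])$ is $C$-tight.
\end{itemize}
We also need two standard inequalities, see (\cite{GKS}, Sec.~2.5) and
(\cite{LT}, Proposition~2.3).
\begin{itemize}
\item[(F4)] (von Bahr--Esseen, Rosenthal.) For independent centered $Y_j$ and $p\ge1$,
\[
\textstyle\E|\sum Y_j|^p\le C\sum\E|Y_j|^p+C\1(p>2)\big(\sum\E Y_j^2\big)^{p/2}.
\]
\item[(F5)] (L\'evy.) For independent symmetric $Y_1,\dots,Y_n$ in a separable Banach space,
both $\Pp(\max_l\|Y_1+\dots+Y_l\|>x)$ and $\Pp(\max_l\|Y_l\|>x)$ are at most
$2\Pp(\|Y_1+\dots+Y_n\|>x)$.
\end{itemize}

The following proposition deals with filters concentrated on $o(N)$ lags. Part (ii) rests on
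the observation of \cite{AT}, used also in \cite{Yu}, that a short monotone staircase is
$M_1$-close to a single jump.

\begin{prop}\label{Psm}
Let $p_N(k)$, $k\ge0$, be real numbers with $\sum_kp_N(k)\to1$, $\|p_N\|_1=O(1)$ and
$\sum_{k>m_N}|p_N(k)|\to0$ for some $m_N=o(N)$. Put
\[
Y_N(t):=N^{-1/\alpha}\sum_{k\ge0}p_N(k)\big(W([Nt]-k)-W(-k)\big).
\]
(i) If $\alpha=2$, then $Y_N\limJ M_2$.

\noi(ii) If $\alpha<2$ and $\|p_N\|_1\to1$, then $Y_N\limM M_\alpha$. If in addition
$\|p_N\|_\infty\to0$, then $Y_N$ does not converge in $J_1$.
\end{prop}

\noi{\it Proof.} By Doob's inequality and Proposition~\ref{PQ}(i),
$\E\max_{0\le n\le N}|W(n-k)-W(-k)|\le CN^{1/\alpha}$ for every $k$. Thus a change of $p_N$ by
$o(1)$ in $\ell^1$ changes $Y_N$ by $o_p(1)$ in the supremum norm. We may therefore assume
that $p_N$ is supported on $[0,m_N]$, has sum $1$, and is nonnegative in case (ii).

Then $Y_N=T_Nw_N$, where $T_N:D[-1,1]\to D[0,1]$ is given by
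\[
T_Nx(t):=\sum_kp_N(k)\big(x(t-k/N)-x(-k/N)\big),\qquad \|T_Nx\|_\infty\le C\|x\|_\infty .
\]
By \eqref{don} and Skorohod's representation theorem, it suffices to consider deterministic
paths $x_N\to x$ in $J_1$, with $x(0)=0$ and $x$ continuous at $0$ and $1$. In case (i), $x$
is continuous, so $x_N\to x$ and $T_Nx\to x$ uniformly. This proves (i).

In case (ii), fix $\eps>0$. Choose a step function $v\in D[-1,1]$ with finitely many jumps,
none at $0$ or $1$, and $\|x-v\|_\infty\le\eps$. Compose $v$ with the time changes in the
definition of $x_N\to x$. This gives step functions $v_N$ with $\|x_N-v_N\|_\infty\le2\eps$,
whose jumps have the same sizes as those of $v$ and converging locations. For large $N$, the
function $T_Nv_N$ starts at $0$ and varies only on disjoint intervals that shrink to the jump
points of $v$ in $(0,1)$. On each such interval it is monotone and changes by the
corresponding jump of $v$. Hence $T_Nv_N\to v-v(0)$ in $M_1$, and
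$\limsup_Nd_{M_1}(T_Nx_N,x)\le C\eps$. This proves $M_1$-convergence.

Finally, the jumps of $T_Nx_N$ are at most $C\eps+2\|v\|_\infty\|p_N\|_\infty$. If
$\|p_N\|_\infty\to0$, the largest jump of $Y_N$ therefore tends to $0$ in probability. Since
$M_\alpha$ has jumps, (F1) excludes $J_1$-convergence. \hfill$\Box$

\section{Invariance principles}\label{sec4}

Throughout this section \eqref{b1}--\eqref{lam} hold and $\zeta\in D(\alpha)$. When $H\le0$,
we put $\ell_N:=(\log N)^{1/\alpha}$ if $H=0$ and $\ell_N:=1$ if $H<0$, and assume that the
limit
\begin{equation}\label{kappa}
\kappa:=\lim_{N\to\infty}N^{1/\alpha}\lambda_N^{-d}/\ell_N\in[0,\infty]
\end{equation}
exists. As $N^{1/\alpha}\lambda_N^{-d}=N^H(N\lambda_N)^{|d|}$, the relation $\kappa=\infty$
implies $\lambda_*=\infty$, but not conversely. The four regimes below are disjoint and
exhaust all cases.

\begin{thm}\label{T1}
We have $Z_N\limfdd Z$, where $\nu_N$ and $Z$ are as follows.

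\smallskip
\noi{\rm(I) (L\'evy limit.)} Let $d=0$; or $H>0$, $\lambda_*=\infty$; or $H\le0$,
$\kappa=\infty$. Then
\[
\nu_N=N^{1/\alpha}\lambda_N^{-d},\qquad Z=M_\alpha .
\]
{\rm(II) (Fractional limit.)} Let $d\ne0$ and either $H>0$, $0<\lambda_*<\infty$, or
$0<H<1$, $\lambda_*=0$. Then
\[
\nu_N=N^H,\qquad Z=\Gamma(d+1)^{-1}Z^{I\!I}_{H,\alpha,\lambda_*}.
\]
{\rm(III) (Random line.)} Let $H\ge1$, $\lambda_*=0$. Then
\[
\nu_N=\frac N{\Gamma(d)}\Big(\int_N^\infty x^{\alpha(d-1)}\e^{-\alpha\lambda_Nx}\dd x\Big)^{1/\alpha},
\qquad Z(t)=tM_\alpha(1).
\]
{\rm(IV) (L\'evy process with noise.)} Let $H\le0$, $\kappa<\infty$. Then
\[
\nu_N=\ell_N,\qquad Z(t)=\kappa M_\alpha(t)+\xi_t-\xi_0 .
\]
\end{thm}

Regime (II), and regime (I) with $H>0$, are due to \cite{SS}. In regime (III), $\nu_N$ is of
order $N\lambda_N^{1-H}$ if $H>1$ and of order $N|\log(N\lambda_N)|^{1/\alpha}$ if $H=1$.
From now on $\nu_N$ and $Z$ are those of Theorem~\ref{T1}.

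For $\alpha=2$, define
\[
q_N:=\min\{x\ge0:\Pp(|\zeta|>x)\le1/N\},\qquad \zeta_N:=\zeta\1(|\zeta|\le q_N),\qquad
\Lambda_N(u):=\log\E\cosh(u\zeta_N),
\]
and consider the conditions
\begin{align}
N\,\Pp(|\zeta|>\eps\nu_N)&\to0 &&\text{for every }\eps>0,\label{CT}\\
\frac1{\log N}\sum_{k=1}^N\Lambda_N\Big(\frac{\theta k^d\log N}{\nu_N}\Big)&\to0
&&\text{for every }\theta>0.\label{CE}
\end{align}

\begin{thm}\label{T2}
Let $\alpha=2$.

\smallskip
\noi(i) If $d\ge0$, then $Z_N\limJ Z$ for every $\lambda_*\in[0,\infty]$.

\smallskip
\noi(ii) Let either $-1/2<d<0$, $\lambda_*\in[0,\infty]$, or $d<-1$, $\kappa=\infty$. Then
$Z_N\limJ Z$ if and only if \eqref{CT} holds.

\smallskip
\noi(iii) Let $-1<d\le-1/2$, $\kappa=\infty$. Then $Z_N\limJ Z$ if and only if both \eqref{CT}
and \eqref{CE} hold. If $\nu_N\ge N^\delta$ for some $\delta>0$, then \eqref{CT} implies
\eqref{CE}.

\smallskip
\noi(iv) If $d\le-1/2$, $\kappa<\infty$, then $Z_N$ does not converge in $J_1$.

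\smallskip
\noi All four statements remain true with $M_1$ in place of $J_1$.
\end{thm}

\begin{thm}\label{T3}
Let $1<\alpha<2$.

\smallskip
\noi(i) If $d>0$, $\lambda_*<\infty$, then $Z_N\limJ Z$.

\smallskip
\noi(ii) If $d>0$, $\lambda_*=\infty$, then $Z_N\limM M_\alpha$, but $Z_N$ does not converge
in $J_1$.

\smallskip
\noi(iii) Let $d=0$. Then $Z_N\limM M_\alpha$ if and only if all $b(k)\ge0$, and
$Z_N\limJ M_\alpha$ if and only if exactly one $b(k)$ is nonzero.

\smallskip
\noi(iv) If $d<0$, then $\|Z_N\|_\infty\limp\infty$. In particular, $Z_N$ converges neither in
$J_1$ nor in $M_1$.

\smallskip
\noi(v) Let $d<0$ in regime {\rm(I)}, and let $\alpha<p<\infty$. Then $Z_N$ converges weakly to
$M_\alpha$ in $L^p[0,1]$ if and only if
\begin{equation}\label{CL}
N^{-1}\lambda_N^{dp}\sum_{1\le k\le1/\lambda_N}k^{dp}\to0 .
\end{equation}
\end{thm}

Condition \eqref{CL} always holds if $p|d|<1$. It means
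$N\lambda_N/|\log\lambda_N|\to\infty$ if $p|d|=1$, and $N\lambda_N^{p|d|}\to\infty$ if
$p|d|>1$.

When $\nu_N=N^h$ with $h>0$, condition \eqref{CT} is equivalent to
$x^{1/h}\Pp(|\zeta|>x)\to0$. Theorem~\ref{T2} therefore has the following consequence.

\begin{cor}\label{Cor}
Let $\alpha=2$ and $d<0$. Suppose that either $\lambda_*<\infty$ and $h:=\frac12+d>0$, or
$\lambda_N=N^{-\tau}$ with $0<\tau<1$ and $h:=\frac12+\tau d>0$. Then
\[
Z_N\limJ Z\quad\Longleftrightarrow\quad\lim_{x\to\infty}x^{1/h}\Pp(|\zeta|>x)=0 .
\]
In particular, for $\lambda_N\equiv0$ and $0<H<1/2$, the condition $\E|\zeta|^{1/H}<\infty$ is
sufficient, but not necessary, for weak convergence to fractional Brownian motion.
\end{cor}

\begin{rem}\label{remcorr}{\rm
Theorem~4.3(i) of \cite{SS} asserts the L\'evy limit for all $d$ whenever $\lambda_*=\infty$,
and $J_1$-convergence if moreover $\E|\zeta|^p<\infty$ for some $p>2$. Both assertions can
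fail for $d<0$. Take $\alpha=2$.

If $d=-3/4$ and $\lambda_N=N^{-3/4}$, then $\lambda_*=\infty$ and $\kappa=0$. By
Theorem~\ref{T1}, the sequence $N^{-1/2}\lambda_N^dS(N)=N^{1/16}S(N)$ is not tight.

If $d=-1/4$ and $\lambda_N=N^{-1/2}$, then $h=3/8$ in Corollary~\ref{Cor}. So
$J_1$-convergence fails when $\Pp(|\zeta|>x)\sim x^{-5/2}$.

The proof in \cite{SS} uses the bound $\lambda_N^d\le C$ for $d<0$, which does not hold.}
\end{rem}

\begin{rem}{\rm
Condition \eqref{CT} excludes a spike in $Z_N$ caused by one large innovation. A condition of
the same form characterizes Donsker's theorem in H\"older spaces, see Ra\v ckauskas and
Suquet~\cite{RS}. Condition \eqref{CE} excludes spikes caused by clusters of moderate
innovations; its form is suggested by the moment estimates of Lata\l a~\cite{Lat}.

The second condition cannot be omitted. If $\Pp(\zeta=\pm1)=1/2$, then \eqref{CT} is trivial
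and $\Lambda_N(u)\asymp\min(u^2,|u|)$. For $-1<d<-1/2$, \eqref{CE} then reads
$\nu_N/(\log N)^{1+d}\to\infty$. For $d=-1/2$ it reads $N\lambda_N/\log^2N\to\infty$, whereas
finite-dimensional convergence to Brownian motion needs only $N\lambda_N/\log N\to\infty$.}
\end{rem}

\begin{rem}{\rm
Parts (ii)--(v) of Theorem~\ref{T3} answer the question in (\cite{SS}, Remark~4.5). Part (ii)
needs no sign condition on $b$. Part (iv) excludes tightness in every topology whose compact
sets are uniformly bounded, including the $S$-topology used in \cite{BJL}. Part (i) in regime
(II) is in \cite{SS}, and part (iii) is essentially known for $\lambda=0$ \cite{AT,LR,BJL}.
They are included to make the classification complete.}
\end{rem}

\section{Unit root distributions under finite variance}\label{sec5}

Let $\alpha=2$ and $\E\zeta^2=1$, so that $B:=M_2$ is a standard Brownian motion. Consider
the autoregression $Y(t)=\beta Y(t-1)+X_{d,\lambda_N}(t)$, $Y(0)=0$, and the least squares
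estimator $\widehat\beta_N=\sum_{t=1}^NY(t)Y(t-1)/\sum_{t=1}^NY^2(t-1)$. If $\beta=1$, then
$Y=S$ and, as in \cite{Sow,SS},
\begin{equation}\label{beta}
\widehat\beta_N-1=\frac{Z_N^2(1)-\nu_N^{-2}\Sigma_N}{2N\int_0^1Z_N^2(t)\dd t},\qquad
\Sigma_N:=\sum_{t=1}^NX_{d,\lambda_N}^2(t).
\end{equation}
The terms of this ratio converge even when $Z_N$ has no limit in $D[0,1]$. Put
$\mathcal I:=\int_0^1Z^2(t)\dd t$ in regimes (I)--(III), and
$\mathcal I:=\int_0^1(\kappa B(t)-\xi_0)^2\dd t+\E\xi_0^2$ in regime (IV).

\begin{prop}\label{PU}
(i) $\int_0^1Z_N^2(t)\dd t\limd\mathcal I$. In regimes {\rm(I)--(III)} this holds jointly with
$Z_N(1)\limd Z(1)$.

\noi(ii) $\nu_N^{-2}\Sigma_N\limp0$ if $d>0$, and $N^{-1}\Sigma_N\limp\|b\|_2^2$ if $d\le0$.
\end{prop}

\begin{thm}\label{TU}
Let $\beta=1$, $\E\zeta=0$ and $\E\zeta^2=1$. In all four regimes,
\begin{align*}
N(\widehat\beta_N-1)&\limd Z^2(1)/(2\mathcal I), && d>0,\\
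N(\widehat\beta_N-1)&\limd (B^2(1)-\|b\|_2^2)/(2\mathcal I), && d=0,\\
\nu_N^2(\widehat\beta_N-1)&\limd-\|b\|_2^2/(2\mathcal I), && d<0.
\end{align*}
\end{thm}

\begin{rem}{\rm
Theorem~5.2 of \cite{SS} concerns ARTFIMA$(0,d,\lambda_N,0)$ errors and assumes a moment of
order greater than $\max(2,1/H)$. Apart from removing these restrictions, Theorem~\ref{TU}
exhibits two further effects. In regime (III), $N(\widehat\beta_N-1)\limp3/2$. For $d<-1/2$
and $\kappa<\infty$ the estimator is inconsistent, even if the tempering is strong.}
\end{rem}

\noi{\it Proof of Theorem~\ref{TU}.} We have $\mathcal I>0$ a.s., $\nu_N^2=N$ for $d=0$, and
$\nu_N^2=o(N)$ for $d<0$. Also $Z_N(1)=O_p(1)$ by Theorem~\ref{T1}. It remains to apply
Proposition~\ref{PU} to \eqref{beta}. \hfill$\Box$

\section{Proofs of Theorems~\ref{T1}--\ref{T3} and Proposition~\ref{PU}}\label{sec6}

We write $\lambda=\lambda_N$. For $d<0$, the definitions and Proposition~\ref{Pfil}(i) give
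\begin{equation}\label{nu}
N^H+|G|N^{1/\alpha}\le C\nu_N,\qquad \nu_N=o(N^{1/\alpha}),\qquad
N^H=o(\nu_N)\ \text{ in regimes (I) and (IV)}.
\end{equation}
In regime (III) we have $\alpha(d-1)\ge-1$, so Fatou's lemma gives
\begin{equation}\label{nu3}
\big(\Gamma(d)\nu_N/N^H\big)^\alpha=\int_1^\infty x^{\alpha(d-1)}\e^{-\alpha N\lambda x}\dd x\to\infty .
\end{equation}

\begin{lem}\label{Lg}
(i) In regime {\rm(I)}, $\max_{n\le N}\|g_n-G\1_{[1,n]}\|_\alpha=o(\nu_N)$. If $d\ne0$, then
also $\|r\|_\alpha=o(\nu_N)$.

\noi(ii) In regimes {\rm(II)} and {\rm(III)}, $\|g_n\|_\alpha\le C\nu_N(n/N)^\gamma$ for
$1\le n\le N$ and some $\gamma>0$. If $d>0$, one can take $\gamma>1/\alpha$.
\end{lem}

\noi{\it Proof.} (i) Let $d\ne0$, so that $N\lambda\to\infty$. By Proposition~\ref{Pfil},
$\|r\|_\alpha^\alpha$ is at most $C\lambda^{-\alpha H}=C\nu_N^\alpha/(N\lambda)$ if $H>0$, at
most $C|\log\lambda|\le C\log N$ if $H=0$, and at most $C$ if $H<0$. Each bound is
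$o(\nu_N^\alpha)$, and \eqref{gdec} applies. If $d=0$, then
\[
\|g_n-G\1_{[1,n]}\|_\alpha=\Big\|\sum_ka(k)\big(\1_{[1-k,n-k]}-\1_{[1,n]}\big)\Big\|_\alpha
\le\sum_k|b(k)|\big(2\min(k,N)\big)^{1/\alpha}=o(N^{1/\alpha}).
\]

(ii) If $d<0$, then $|G|\le CN^d\le Cn^d$. So $\|g_n\|_\alpha\le Cn^H$ by \eqref{gdec} and
Proposition~\ref{Pfil}(iii). If $d>0$, fix $\gamma$ with $1/\alpha<\gamma<\min(H,1)$. By
Young's inequality,
\[
\|g_n\|_\alpha\le n^{1/\alpha}\sum_{k\le n}|a(k)|
+n\Big(\sum_{n<k\le N}|a(k)|^\alpha\Big)^{1/\alpha}
+n\Big(\sum_{k>N}|a(k)|^\alpha\Big)^{1/\alpha}.
\]
The first term is at most $Cn^H$. In the second,
$|a(k)|^\alpha\le CN^{\alpha(H-\gamma)}k^{\alpha(\gamma-1)-1}$, so that term is at most
$CN^H(n/N)^\gamma$. The third is at most $C\nu_Nn/N$ in both regimes, by comparison with an
integral. Since $N^H\le C\nu_N$, the claim follows. \hfill$\Box$

\medskip
\noi{\it Proof of Theorem~\ref{T1}.} (I) By Lemma~\ref{Lg}(i) and Propositions~\ref{Pfil}(i)
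and \ref{PQ}(i), $Z_N(t)-w_N(t)\limp0$ for every $t$. Now use \eqref{don}.

\smallskip
(II) Let $n/N\to x>0$. By \eqref{b1}, Proposition~\ref{Pfil}(i) and dominated convergence,
$N^{-d}A(n)$ tends to
\[
\frac1{\Gamma(d)}\int_0^xs^{d-1}\e^{-\lambda_*s}\dd s\quad(d>0),\qquad
\lambda_*^{-d}-\frac1{\Gamma(d)}\int_x^\infty s^{d-1}\e^{-\lambda_*s}\dd s\quad(d<0).
\]
Integration by parts shows that both expressions equal $F_{\lambda_*}(x)/\Gamma(d+1)$. Hence,
for $y\ne0,t$,
\[
\widetilde g_N(y):=N^{-d}g_{[Nt]}([Ny])\to
\big(F_{\lambda_*}(t-y)-F_{\lambda_*}(-y)\big)/\Gamma(d+1).
\]
We check that the convergence holds in $L^\alpha(\R)$. Choose $p>\alpha$ with $pd>-1$. Since
$|A(n)|\le C(N^d+(n+1)^d)$ for $n\ge0$, the sequence $\widetilde g_N$ is bounded in
$L^p[-2,2]$, so $|\widetilde g_N|^\alpha$ is uniformly integrable there. For $y>2$ we have
$\widetilde g_N(y)=0$. For $y<-2$ we have
$|\widetilde g_N(y)|\le C|y|^{d-1}\e^{-\lambda_*|y|/2}$, which is in $L^\alpha(-\infty,-2)$
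because $\lambda_*>0$ or $H<1$. Proposition~\ref{PQ}(iii), applied to linear combinations over
finitely many $t$, gives the result.

\smallskip
(III) By \eqref{nu3} we can choose integers $L=L_N\to\infty$ with $(LN)^H=o(\nu_N)$. For
$n\le N$ and $j>-LN$ we have $|g_n(j)|\le C(LN)^d\1(j\le N)$. This part of $g_n$ thus has
$\ell^\alpha$-norm $O((LN)^H)=o(\nu_N)$. Since $L\to\infty$ and $N\lambda\to0$,
\begin{equation}\label{flat}
a(k+i)/a(k)\to1\qquad\text{uniformly in }k\ge LN,\ 0\le i\le N.
\end{equation}
Put $f_N(j):=N\nu_N^{-1}a(-j)\1(j\le-LN)\ge0$. Then $\|f_N\|_\alpha\to1$, by the definition of
$\nu_N$ and the bound $N^\alpha\int_N^{LN}x^{\alpha(d-1)}\dd x\le(LN)^{\alpha H}$. By
\eqref{flat}, $\|f_N\|_\infty\le CN^{-1/\alpha}\|f_N\|_\alpha\to0$ and
$\|\nu_N^{-1}g_{[Nt]}-tf_N\|_\alpha\to0$. Proposition~\ref{PQ}(i),(ii) gives
$Z_N(t)=tQ(f_N)+o_p(1)$ and $Q(f_N)\limd M_\alpha(1)$.

\smallskip
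(IV) Let $K:=[N/\log^2N]$ and $V(n):=\sum_{0\le k<K}r(k)\zeta(n-k)$. The sum
$\sum_{K\le k<2N}|r(k)|^\alpha$ is $O(\log\log N)$ if $H=0$ and $o(1)$ if $H<0$. Together with
\eqref{dec}, \eqref{past} and \eqref{nu}, this yields
\begin{equation}\label{decV}
S(n)=GW(n)+V(n)-V(0)+Q(e_n),\qquad \max_{n\le N}\|e_n\|_\alpha=o(\ell_N).
\end{equation}

We claim that $V(0)/\ell_N\limd\xi_0$. If $H<0$, then $r(k)\1(k<K)$ converges in $\ell^\alpha$
to $b(0)+\dots+b(k)$ by dominated convergence, and Proposition~\ref{PQ}(i) applies. If $H=0$,
then $N\lambda=O(\log N)$, so $K\lambda\to0$. By \eqref{rasy}, all but boundedly many of the
$r(k)$, $0\le k<K$, are positive, and
$\sum_{k<K}|r(k)|^\alpha\sim\Gamma(d+1)^{-\alpha}\log N$. Since $\|r\|_\infty\le C$, the claim
follows from Proposition~\ref{PQ}(i),(ii).

Let $0=t_0<t_1<\dots<t_m\le1$. For large $N$ the $V([Nt_i])$ depend on disjoint blocks of $K$
innovations, so they are i.i.d. Deleting these blocks from the sums $W([Nt_i])$ makes the sums
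independent of all the $V([Nt_i])$, and changes them by $O_p(K^{1/\alpha})=o_p(N^{1/\alpha})$.
Since $GN^{1/\alpha}/\ell_N\to\kappa$, the result follows from \eqref{decV}. \hfill$\Box$

\medskip
\noi{\it Proof of Theorem~\ref{T2}(i) and Theorem~\ref{T3}(i),(ii).} In regimes (II) and (III)
with $d>0$, stationarity, Proposition~\ref{PQ}(i) and Lemma~\ref{Lg}(ii) give
\[
\Pp\big(|S(n)-S(m)|\ge x\nu_N\big)\le Cx^{-\alpha}(|n-m|/N)^{\alpha\gamma},\qquad\alpha\gamma>1 .
\]
So $Z_N$ is $C$-tight by (F3), and $Z_N\limJ Z$.

In regime (I) with $d\ge0$, $Z_N$ is the process $Y_N$ of Proposition~\ref{Psm} with
$p_N=\lambda^da$. If $d=0$, the basic assumptions of that proposition hold with $m_N=N^{1/2}$.
If $d>0$, Proposition~\ref{Pfil}(i) shows that they hold with $m_N=(N/\lambda)^{1/2}$, and that
$\|p_N\|_1\to1$ and $\|p_N\|_\infty\to0$. The assertions follow. \hfill$\Box$

\medskip
\noi{\it Proof of Theorem~\ref{T2}(ii)--(iv).} We begin with (iv). By (F1), an $M_1$-limit of
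$Z_N$ would have increments distributed as $\kappa M_2(t-s)+\xi_t-\xi_s$ for $s<t$ outside a
countable set. As $\xi_0$ is nondegenerate, letting $t\downarrow s$ contradicts right
continuity.

In the other cases $Z$ is continuous and $\nu_N\to\infty$. By (F1) and Theorem~\ref{T1},
convergence in either topology is equivalent to $C$-tightness of $Z_N$.

\smallskip
{\it Step 1: properties of $\Lambda_N$.} Since $\Pp(\zeta_N\ne\zeta)\le1/N$, we have
$\zeta_N\to\zeta$ in $L^2$, and $\E\zeta_N=o(N^{-1/2})$ by the Cauchy--Schwarz inequality.
Condition \eqref{CT} implies $q_N=o(\nu_N)$. The function $\Lambda_N$ is even and convex,
vanishes at $0$, and satisfies
\begin{equation}\label{Lam1}
\log(1+cu^2)\le\Lambda_N(u)\le\min\big(|u|q_N,\ Cu^2\e^{|u|q_N}\big).
\end{equation}
Put $\bar\zeta_N:=\zeta_N-\E\zeta_N$, and let primes denote independent copies. Then
\begin{equation}\label{Lam2}
\max\big(\Lambda_N(u/2),\ \log\E\e^{u\bar\zeta_N}\big)
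\le\log\E\cosh\big(u(\zeta_N-\zeta_N')\big)\le\Lambda_N(2u).
\end{equation}
Indeed, the upper bound follows from convexity of $\cosh$. By Jensen's inequality and
symmetry, the middle expectation dominates both $\E\e^{u\bar\zeta_N}$ and
$\E\cosh(u\bar\zeta_N)$. Finally,
$2\cosh(u\zeta_N/2)\le\cosh(u\bar\zeta_N)+\cosh(u\E\zeta_N)$, and
$\cosh(u\E\zeta_N)\le\E\cosh(u\bar\zeta_N)$ because $|\E\zeta_N|\le\E|\bar\zeta_N|$ for large
$N$.

Suppose \eqref{CT} holds. If $d<-1$, the sum in \eqref{CE} is at most
$Cq_N\nu_N^{-1}\log N=o(\log N)$ by \eqref{Lam1}. If $d\le-1/2$ and $\nu_N\ge N^\delta$, it is
at most $C\nu_N^{-2}N^{o(1)}\log^3N\to0$. In both cases \eqref{CT} implies \eqref{CE}.

\smallskip
{\it Step 2: truncation.} Assume \eqref{CT} and consider the terms of \eqref{dec} divided by
$\nu_N$. The term $GW$ is $C$-tight by \eqref{don} and \eqref{nu}. The term $R$ is $C$-tight
by \eqref{past}, \eqref{nu} and (F3) with $p=q=2$. Put
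$\bar U(n):=\sum_{-N<j\le n}r(n-j)\bar\zeta_N(j)$. Then
\[
\max_{0\le n\le N}|U(n)-\bar U(n)|\le
C\max_{|j|\le N}|\zeta(j)|\sum_{|j|\le N}\1(|\zeta(j)|>q_N)+|\E\zeta_N|\sum_{k<2N}|r(k)| .
\]
The maximum on the right is $o_p(\nu_N)$ by \eqref{CT}, and the sum of indicators has mean at
most $3$. The last term is $o(N^{-1/2})(1+N^{1+d})=o(\nu_N)$. For sufficiency it thus remains
to show that $\nu_N^{-1}(\bar U([N\,\cdot\,])-\bar U(0))$ is $C$-tight.

We use Markov's inequality with exponent $2\log N/(\eps\nu_N)$. By \eqref{Lam2}, it gives for
any finitely supported $f$
\begin{equation}\label{cher}
\Pp\Big(\Big|\sum_jf(j)\bar\zeta_N(j)\Big|>\eps\nu_N\Big)\le
2N^{-2}\exp\Big\{\sum_j\Lambda_N\Big(\frac{4f(j)\log N}{\eps\nu_N}\Big)\Big\}.
\end{equation}

\smallskip
{\it Step 3: sufficiency for $d\le-1/2$.} By Step~1 we may assume both \eqref{CT} and
\eqref{CE}. Apply \eqref{cher} to $\bar U(n)$. Since $|r(k)|\le C(k+1)^d$ and $\Lambda_N$
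increases on $[0,\infty)$, the sum in braces is at most twice the sum in \eqref{CE} with
$\theta=4C/\eps$. Therefore
\[
\Pp\big(\max_{0\le n\le N}|\bar U(n)|>\eps\nu_N\big)\le N^{-1+o(1)}\to0 .
\]

\smallskip
{\it Step 4: sufficiency for $-1/2<d<0$.} For $0\le m<n\le N$ write
$\bar U(n)-\bar U(m)=\sum_jf(j)\bar\zeta_N(j)$. Fix $p>\max(2/H,1/|d|)$. By
Proposition~\ref{Pfil},
\[
\|f\|_2\le C(n-m)^H,\qquad\|f\|_\infty\le\|f\|_p\le C .
\]
Let $K:=\lceil N^{1-H}\rceil$. Recall that $\nu_N\ge cN^H$, and note that
$\E|\bar\zeta_N|^p\le Cq_N^{p-2}\le C\nu_N^{p-2}$. If $n-m\ge K$, then (F4) gives
\[
\nu_N^{-p}\,\E|\bar U(n)-\bar U(m)|^p\le C\Big(\frac{n-m}N\Big)^{pH}+CN^{-2H}
\le C\Big(\frac{n-m}N\Big)^2 .
\]
By (F3), $\nu_N^{-1}(\bar U(K[N\,\cdot\,/K])-\bar U(0))$ is $C$-tight.

If $n-m<K$, then by \eqref{Lam1} the sum in braces in \eqref{cher} is at most
\[
C\nu_N^{-2}K^{2H}(\log N)^2\exp\{Cq_N\nu_N^{-1}\log N\}\le N^{-2H^2+o(1)}\to0 .
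\]
Hence $\Pp(\max_{n\le N}|\bar U(n)-\bar U(K[n/K])|>\eps\nu_N)\le C/N$. This completes the
proof of sufficiency.

\smallskip
{\it Step 5: necessity of \eqref{CT}.} Suppose that $Z_N$ is $C$-tight. Let $K=o(N)$ be any
positive integers and put $T:=\sum_{0\le k<K}A(k)\zeta(k)$. Conditionally on $\zeta(j)$,
$j\le(i-1)K$, the increment $S(iK)-S((i-1)K)$ has the law of $T$ shifted by a constant. With
$\pi_N:=\sup_x\Pp(|T-x|\le\eps\nu_N/2)$, successive conditioning gives
\[
\pi_N^{[N/K]}\ge\Pp\Big(\max_{1\le i\le N/K}|S(iK)-S((i-1)K)|\le\eps\nu_N/2\Big)\to1 .
\]
Consequently, for every $\eps>0$,
\begin{equation}\label{conc}
\Pp(|T-T'|>\eps\nu_N)\le2(1-\pi_N)=o(K/N).
\end{equation}
Take $K=k_0+1$, where $k_0$ is the first index with $b(k_0)\ne0$. Then $T=a(k_0)\zeta(k_0)$
and $a(k_0)\to b(k_0)$. So, for every $\eps>0$,
\[
\Pp(|\zeta|>2\eps\nu_N)\,\Pp(|\zeta|\le\eps\nu_N)\le\Pp(|\zeta-\zeta'|>\eps\nu_N)=o(1/N).
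\]
As $\nu_N\to\infty$, this proves \eqref{CT}.

\smallskip
{\it Step 6: necessity of \eqref{CE}.} Let $-1<d\le-1/2$ and let $Z_N$ be $C$-tight. By
Step~5, $q_N=o(\nu_N)$. By the estimate in Step~1 we need only consider those $N$ for which
$\nu_N\le N^{1/4}$. For such $N$ we have $\lambda\le\lambda^{|d|}\le N^{-1/4}$. Take
$K:=[N^{1/8}]$, so that $K\lambda\to0$. Since $G>0$ and $\Gamma(d+1)>0$, \eqref{rasy} provides
a fixed $k_1\ge1$ such that
\begin{equation}\label{Alow}
A(k)=G+r(k)\ge ck^d,\qquad k_1\le k<K.
\end{equation}

Fix $\eps>0$. The r.v.s $Y_k:=A(k)(\zeta_N(k)-\zeta_N'(k))$, $0\le k<K$, are independent and
symmetric, and $|Y_k|\le Cq_N\le\eps\nu_N$. Their sum $\widetilde T$ differs from $T-T'$ with
probability at most $2K/N$. Hence $\Pp(|\widetilde T|>\eps\nu_N)\le\frac12N^{-1/2}$ by
\eqref{conc}. Apply (F5) to the summands listed cyclically from $i$. This gives
\[
\Pp\Big(\max_{i\le l<K}|Y_i+\dots+Y_l|>\eps\nu_N\Big)\le N^{-1/2}\qquad\text{for all } 0\le i<K .
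\]

We iterate this bound as in Hoffmann-J\o rgensen~\cite{HJ}. Stop the partial sums of the $Y_k$
each time they have moved by more than $\eps\nu_N$ since the previous stop. Each such move is
at most $2\eps\nu_N$, so $|\widetilde T|\ge2m\eps\nu_N$ requires at least $m$ stops. By
independence, $\Pp(|\widetilde T|\ge2m\eps\nu_N)\le N^{-m/2}$ for $m=0,1,\dots$. With
$u:=\log N/(8\eps\nu_N)$, \eqref{Lam2} now gives
\[
\exp\Big\{\sum_{0\le k<K}\Lambda_N(uA(k)/2)\Big\}\le\E\e^{u\widetilde T}
\le\sum_{m\ge0}N^{(m+1)/4}N^{-m/2}\le N .
\]

Put $u_k:=\theta k^d\nu_N^{-1}\log N$. As $\eps$ is arbitrary, \eqref{Alow} shows that
$\sum_{k_1\le k<K}\Lambda_N(Mu_k)\le\log N$ for every fixed $M\ge1$ and large $N$. By
convexity, $\Lambda_N(u_k)\le\Lambda_N(Mu_k)/M$. Therefore
\begin{equation}\label{mid}
\sum_{k_1\le k<K}\Lambda_N(u_k)=o(\log N).
\end{equation}

The terms of \eqref{CE} with $k<k_1$ are $O(q_N\nu_N^{-1}\log N)=o(\log N)$. For
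$k\ge\sqrt K$, both $u_k$ and $u_kq_N$ tend to $0$ uniformly, so
$cu_k^2\le\Lambda_N(u_k)\le Cu_k^2$ by \eqref{Lam1}. Since $2d\le-1$,
\[
\sum_{K\le k\le N}k^{2d}\le CK^{2d+1}\log N\le C\sum_{\sqrt K\le k<K}k^{2d}.
\]
Thus the terms with $K\le k\le N$ contribute at most a constant multiple of \eqref{mid}. This
proves \eqref{CE} and Theorem~\ref{T2}. \hfill$\Box$

\medskip
\noi{\it Proof of Theorem~\ref{T3}(iii)--(v).} Here $d\le0$, so $\|a\|_1\le C$. For $\eta>0$
let $J$ be the first $j\ge1$ with $|\zeta(j)|>\eta N^{1/\alpha}$. Then
\begin{equation}\label{J1}
\Pp(J\le N/2)\to1-\exp\{-(c_1+c_2)/(2\eta^\alpha)\}.
\end{equation}
Given $J$, each $\zeta(j)$ with $j\ne J$ has either the law of $\zeta$ or that law conditioned
on $|\zeta|\le\eta N^{1/\alpha}$. Its conditional absolute mean is thus at most $\E|\zeta|$.
So, for each fixed $k\ge0$,
\begin{equation}\label{J2}
X_{d,\lambda}(J+k)=a(k)\zeta(J)+O_p(1),\qquad a(k)\to b(k).
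\end{equation}

(iii) If all $b(k)\ge0$, apply Proposition~\ref{Psm}(ii) with $p_N=a$. If $b(k_0)=1$ is the
only nonzero coefficient, then $Z_N$ has the law of $\e^{-\lambda k_0}w_N$ on $[0,1]$, which
converges in $J_1$.

Conversely, let $k_1<k_2$ be consecutive points of the support of $b$. By \eqref{J2},
\begin{align*}
S(J+k_1)-S(J+k_1-1)&=a(k_1)\zeta(J)+O_p(1),\\
S(J+k_2)-S(J+k_1)&=a(k_2)\zeta(J)+O_p(1).
\end{align*}
As $\nu_N=N^{1/\alpha}$, \eqref{J1} and (F2) exclude $J_1$-convergence. If some $b(k)<0$, then
by \eqref{b3} we can choose $k_1,k_2$ with $b(k_1)b(k_2)<0$. Then (F2) excludes
$M_1$-convergence as well.

\smallskip
(iv) Choose $k$ with $b(k)\ne0$. On $\{J\le N/2\}$, \eqref{J2} gives
\[
2\nu_N\|Z_N\|_\infty\ge|X_{d,\lambda}(J+k)|\ge c\eta N^{1/\alpha}-O_p(1).
\]
Since $\nu_N=o(N^{1/\alpha})$ and the limit in \eqref{J1} tends to $1$ as $\eta\to0$, we get
$\|Z_N\|_\infty\limp\infty$.

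\smallskip
(v) The process $GW([N\,\cdot\,])/\nu_N$ converges to $M_\alpha$ in $J_1$, hence in
$L^p[0,1]$. By Proposition~\ref{PQ}(i), \eqref{past}, \eqref{nu} and Lemma~\ref{Lg}(i),
\[
\E\max_{n\le N}|R(n)|\le\sum_{n=1}^N\E|R(n)-R(n-1)|\le CN^H=o(\nu_N),\qquad
\max_{0\le n\le N}\E|U(n)|=o(\nu_N).
\]
Put $U_N:=U([N\,\cdot\,])/\nu_N$. By \eqref{dec}, $\|U_N\|_{L^p}\limp0$ implies that $Z_N$
converges to $M_\alpha$ in $L^p$. Conversely, if $Z_N$ converges in $L^p$, then $U_N$ is tight
in $L^p$ and tends to $0$ in $L^1$, so $\|U_N\|_{L^p}\limp0$.

Let $\rho^p:=N^{-1}\sum_{k<2N}|r(k)|^p$. By Proposition~\ref{Pfil}(ii) and
$N\lambda\to\infty$, both $N\rho^p$ and $\sum_{k<N/3}|r(k)|^p$ have the exact order
$\sum_{1\le k\le1/\lambda}k^{dp}$. Thus \eqref{CL} means $N^{1/\alpha}\rho=o(\nu_N)$, and we
must show that this is equivalent to $\|U_N\|_{L^p}\limp0$.

For $M>0$, let $\zeta^M:=\zeta\1(|\zeta|\le MN^{1/\alpha})$, and let $U^M$ be $U$ with
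$\zeta^M(j)$ in place of $\zeta(j)$. Then $U^M=U$ on $[0,N]$ with probability at least
$1-CM^{-\alpha}$. Moreover, $|\E\zeta^M|\le C_MN^{1/\alpha-1}$, and
$\E|\zeta^M|^s\le C_MN^{s/\alpha-1}$ for $s=2,p$. By (F4) and H\"older's inequality,
\[
\big(\E|U^M(n)|^p\big)^{1/p}\le
C_MN^{1/\alpha}\max_{1\le s\le p}\Big(\frac1N\sum_{k<2N}|r(k)|^s\Big)^{1/s}
\le C_MN^{1/\alpha}\rho .
\]
Hence $\|U_N\|_{L^p}=O_p(N^{1/\alpha}\rho/\nu_N)$, which proves sufficiency.

Conversely, suppose $\|U_N\|_{L^p}\limp0$. Let $U_N'$ be built from an independent copy
$\zeta'(j)$ of the innovations, and apply (F5) in $L^p[0,1]$ to $U_N-U_N'$. Since
$\|r([N\,\cdot\,]-j)\|_{L^p}\ge c\rho$ for $1\le j\le N/2$, we obtain
\[
\rho\,\nu_N^{-1}\max_{1\le j\le N/2}|\zeta(j)-\zeta'(j)|\limp0 .
\]
The maximum exceeds $N^{1/\alpha}$ with probability bounded away from $0$. Therefore
$N^{1/\alpha}\rho=o(\nu_N)$. \hfill$\Box$

\medskip
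\noi{\it Proof of Proposition~\ref{PU}.} (i) In regimes (I)--(III), stationarity gives
\[
\E\int_0^1\big(Z_N(t)-Z_N([mt]/m)\big)^2\dd t\le\nu_N^{-2}\max_{n\le1+N/m}\|g_n\|_2^2 .
\]
By Lemma~\ref{Lg}, the right side tends to $0$ as $N\to\infty$ and then $m\to\infty$. The claim
follows from Theorem~\ref{T1} and the continuity of $Z$.

In regime (IV), \eqref{decV} gives $\|Z_N-Y_N-V_N\|_{L^2}\limp0$, where
\[
Y_N:=\big(GW([N\,\cdot\,])-V(0)\big)/\ell_N,\qquad V_N:=V([N\,\cdot\,])/\ell_N .
\]
As $V(0)$ is independent of $W(n)$, $n\ge0$, the process $Y_N$ converges weakly in $L^2[0,1]$
to $\kappa B-\xi_0$. The sequence $V(n)/\ell_N$ is stationary, centered and $K$-dependent, with
$K=o(N)$. The proof of Theorem~\ref{T1} shows that $V(0)/\ell_N$ converges to $\xi_0$ in law
together with its second moment, so its square is uniformly integrable. Truncation and
Chebyshev's inequality now give $\int_0^1V_N^2\limp\E\xi_0^2$, and $\int_0^tV_N\limp0$ for each
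$t$. Approximating the tight sequence $Y_N$ in $L^2$ by step functions on a fixed grid, we get
$\int_0^1Y_NV_N\limp0$. This proves (i).

(ii) Let $d>0$. We have $\E\Sigma_N=N\|a\|_2^2=N\|g_1\|_2^2$. In regimes (II) and (III) this is
at most $C\nu_N^2N^{1-2\gamma}=o(\nu_N^2)$ by Lemma~\ref{Lg}(ii). In regime (I) it is at most
$N\|a\|_1\|a\|_\infty=o(\nu_N^2)$ by Proposition~\ref{Pfil}(i).

If $d\le0$, then $\E|X_{d,\lambda}^2(t)-X_{d,0}^2(t)|\le C\|a-b\|_2\to0$, and the ergodic
theorem applies to $X_{d,0}^2$. \hfill$\Box$

\end{document}
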